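\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\inv}[1]{\overline{#1}}
\newcommand{\tile}{\Rightarrow}
\newcommand{\dep}[1]{\lVert #1\rVert}
\newcommand{\halt}{\emptyset'}
\newcommand{\lend}{{\vdash}}
\newcommand{\rend}{{\dashv}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}

\title{Tiling is Effectively Complete for Confluence,\\
       Decreasing Diagrams are Not}
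\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Endrullis, Ivanov and van Raamsdonk recently proved that every confluent rewrite
system has a locally decreasing labeling with three labels. Their proof is not
effective. They ask when a labeling can be computed, which is what the
certification of programs calls for.

We show that decreasing diagrams are not effectively complete. There is a finite
confluent string rewriting system that has no computably enumerable decreasing
labeling over any computably enumerable well-founded order. The oracles that
compute decreasing labelings for all confluent programs are exactly those of PA
degree relative to the halting problem. For computably enumerable labelings, the
hierarchy given by the number of labels is strict at every level, although it
collapses classically.

We then show that confluence can nevertheless be localized effectively. One
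algorithm chooses, for every confluent program, an elementary diagram for each
local peak so that tiling with these diagrams always terminates. It follows that
there is a single decidable proof order such that a program is confluent if and
only if it has a computable labeling whose local peaks decrease in this order.
No proof order over finitely many labels has this property.
\end{abstract}

\section{Introduction}\label{sec:intro}

A rewrite system is \emph{confluent} if any two reducts of an element have a
common reduct. This property concerns computations of unbounded length, and most
methods for proving it look only at \emph{local peaks} $b\leftarrow a\to c$.
Joining all local peaks is not enough, as Kleene's example shows:
\begin{equation}\label{eq:kleene}
  n \longleftarrow a \rightleftarrows b \longrightarrow n' .
\end{equation}
A local method must therefore restrict how the peaks are joined. The classical
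picture is \emph{tiling}~\cite{newman,bkvo}. One fixes an elementary diagram for
every local peak and keeps pasting these diagrams onto a given conversion. If
this process always stops, then the system is confluent.

The best known way to guarantee that it stops is van Oostrom's \emph{decreasing
diagrams} technique~\cite{vo94,kvodv}. Steps are labeled from a well-founded
order, and the labels of a peak bound the labels of its join. Van Oostrom showed
that every countable confluent system can be labeled in this way~\cite{vo94}.
Endrullis, Klop and Overbeek reduced the number of labels to two~\cite{eko}.
Ivanov treated systems of size $\aleph_1$ with three labels~\cite{ivanov}, and
Endrullis, Ivanov and van Raamsdonk showed that three labels suffice at every
cardinality~\cite{eivr}. The last paper concludes that the technique can in
principle certify every confluent program, and compares this with the
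completeness of monotone algebras for termination~\cite{zantema}.

There is a gap between the two situations. A finite terminating term rewriting
system is always compatible with a \emph{decidable} reduction order, namely
$\to^+$. The completeness proofs for decreasing diagrams give no way of finding
the label of a step, even when the system has finitely many rules. The authors
of~\cite{eivr} point this out, and ask under what conditions a labeling is
computable. Behind their question lies a more general one.

\begin{quote}
  \emph{Does every confluent program have a computable local certificate of
  confluence?}
\end{quote}

\noindent
By a \emph{program} we mean a rewrite system whose steps are computably
enumerable (c.e.). This covers finite string and term rewriting systems, the
$\lambda$-calculus, and the usual operational semantics of programming languages.

The closest earlier results concern strategies. Bergstra and Klop gave a
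computable many-step Church--Rosser strategy for the
$\lambda$-calculus~\cite{bk}. Simonsen constructed a finite confluent term
rewriting system without a computable one-step normalizing
strategy~\cite{simonsen}. In the labelings of~\cite{eko} the steps with label $0$
form a normalizing strategy, so those particular labelings cannot always be
computed. This leaves open what can be done with other labelings, with more
labels, or with other local criteria.

\paragraph{Contributions.}
We answer the question both for decreasing diagrams and for local methods in
general.
\begin{enumerate}
\item \emph{Confluence can be localized effectively} (Theorem~\ref{thm:main}).
  Every confluent program has a computable choice of elementary diagrams, one
  per local peak, for which tiling terminates. This yields one fixed decidable
  proof order that certifies every confluent program through a computable
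  labeling. Infinitely many labels are necessary for this.
\item \emph{Decreasing diagrams do not suffice} (Theorem~\ref{thm:incomplete}).
  Some finite confluent string rewriting system has no c.e.\ decreasing
  labeling, even if steps may have many labels and the order on labels is partial
  and merely c.e. We determine exactly which oracles compute labelings for all
  confluent programs. The halting problem is not among them.
\item \emph{There is a confluence hierarchy} (Theorem~\ref{thm:hierarchy}).
  Endrullis, Klop and Overbeek asked whether the number of labels measures the
  difficulty of a confluence problem~\cite{eko}. Their hierarchy collapses at
  two for countable systems and at three in general. For c.e.\ labelings of
  finite string rewriting systems we show that it is strict at every finite
  level, and along every computable well-order.
\end{enumerate}

\paragraph{Outline.}
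Section~\ref{sec:prelim} gives the definitions and Section~\ref{sec:tools} the
three tools that we use. Section~\ref{sec:tiling} constructs the elementary
diagrams and the proof order. Section~\ref{sec:dd} treats decreasing diagrams.
The main theorems are collected in Section~\ref{sec:results}, and
Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

An \emph{abstract rewriting system} (ARS) is a set $A$ with a relation
${\to}\subseteq A\times A$. A \emph{step} is a pair $e=(a,b)$ with $a\to b$; it
has \emph{source} $a$ and \emph{target} $b$. The symbol $\inv e$ stands for $e$
traversed backwards. A \emph{conversion} is a finite path of forward and backward
steps, written as a word from left to right. Its reverse is written $\inv c$, and
$\varepsilon$ denotes an empty conversion. A \emph{reduction} is a conversion
with forward steps only.

A \emph{local peak} is a conversion $\inv e f$, where $e$ and $f$ are steps with
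the same source. A \emph{valley} is a conversion $\sigma\inv\tau$, where $\sigma$
and $\tau$ are reductions. So a conversion is a valley if and only if it contains
no local peak. An ARS is confluent if and only if the end points of every
conversion are connected by a valley.

The \emph{components} of an ARS are its classes of convertible elements. A
\emph{root} of a component is an element to which all its elements reduce. Every
reduct of a root is a root. An ARS with finite components is confluent if and
only if every component has a root.

\begin{definition}[Program]
A \emph{program} is an ARS on $\nat$ whose set of steps is c.e. It is given by an
index of this set. Strings, terms and steps are tacitly coded by numbers. We
regard any set of steps of a program as an ARS on $\nat$.
\end{definition}

\begin{definition}[Decreasing labeling~\cite{vo94}]\label{def:dd}
Let $(I,<)$ be a well-founded partial order. A \emph{labeling} over $I$ gives
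each step one or more labels from $I$. We write $\to_\alpha$ for the steps with
label $\alpha$, $\to_{<\alpha}$ for those with a label below $\alpha$, and
$\to_{<\alpha\cup<\beta}$ for ${\to_{<\alpha}}\cup{\to_{<\beta}}$. The labeling
is \emph{decreasing} if for every peak $b\leftarrow_\alpha a\to_\beta c$ there is
an element $d$ with
\[
  b\to^*_{<\alpha}\cdot\to^{\equiv}_{\beta}\cdot\to^*_{<\alpha\cup<\beta} d
  \qquad\text{and}\qquad
  c\to^*_{<\beta}\cdot\to^{\equiv}_{\alpha}\cdot\to^*_{<\alpha\cup<\beta} d .
\]
Here $\to^\equiv$ means at most one step.
\end{definition}

\begin{definition}[Effective labelings]
Let $I\subseteq\nat$. A labeling of a program over $I$ is \emph{enumerable} if
the relations $\alpha<\beta$ and ``$e$ has label $\alpha$'' are c.e. It is
\emph{computable} if every step has exactly one label, this label can be computed
from the step, and $<$ is decidable. Computability from an oracle $X$ is defined
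in the same way.
\end{definition}

Computable labelings are enumerable. Some condition on the order is needed, since
otherwise every step could serve as its own label and all information could be
hidden in $<$.

The general form of a local criterion uses an order on conversions, as in
Bachmair and Dershowitz~\cite{bd}. Decreasing diagrams are treated in this way
in~\cite{jvo,fvo}.

\begin{definition}[Proof order]
A \emph{proof order} over a set $L$ of labels is a well-founded strict partial
order $\succ$ on the words over $L\cup\inv L$ such that $u\succ v$ implies
$xuy\succ xvy$. Let $\lambda$ be a function from the steps of an ARS to $L$,
extended letter by letter to conversions. We call $\lambda$ a
\emph{$\succ$-decreasing labeling} if for every local peak $\inv e f$ there is a
valley $c$ with the same end points such that $\lambda(\inv e f)\succ\lambda(c)$.
For $L\subseteq\nat$, it is \emph{computable} if $\lambda(e)$ can be computed
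from $e$.
\end{definition}

\begin{lemma}[Soundness]\label{lem:sound}
An ARS with a $\succ$-decreasing labeling is confluent.
\end{lemma}

\begin{proof}
Among the conversions between two given elements, take one whose label word is
$\succ$-minimal. It contains no local peak.
\end{proof}

We need one fact from computability theory. Let $\halt$ be the halting problem
and $\Phi^X_x$ the $x$-th partial function computable from $X$. Define
$\delta(x)=\Phi^{\halt}_x(x)$ if this value exists and lies in $\{0,1\}$, and let
$\delta(x)$ be undefined otherwise. A \emph{$\Pi^0_1(\halt)$ class} is the class
of all subsets of $\nat$ that satisfy a $\halt$-computable list of conditions,
each about finitely many numbers.

\begin{theorem}[{\cite{js}, \cite[Sections~2.21--2.22]{dh}, relativized to $\halt$}]
\label{thm:pa}
An oracle computes a total $\{0,1\}$-valued extension of $\delta$ if and only if
it computes a member of every non-empty $\Pi^0_1(\halt)$ class.
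\end{theorem}

Such an oracle is said to have \emph{PA degree relative to $\halt$}. The double
jump $\emptyset''$ is an example. The set $\halt$ is not: if it computed a total
$\{0,1\}$-valued extension $g$ of $\delta$, then $1-g=\Phi^{\halt}_x$ for some
$x$, and so $g(x)=\delta(x)=1-g(x)$.

\section{Key concepts and tools}\label{sec:tools}

An algorithm must deal with each local peak after seeing only a finite part of
the program. The difficulty is that this part may contain a cycle, and the
algorithm cannot know where the cycle will later be left. We show in
Section~\ref{sec:lines} that a decreasing labeling has to point towards the exit.
In Section~\ref{sec:tiling} we choose elementary diagrams that remain usable
wherever the exit turns up. The next two subsections prepare that construction.

\subsection{Tile systems}

\begin{definition}[Tile system]
A \emph{tile system} $J$ on an ARS assigns to every two distinct steps $e,f$ with
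the same source two \emph{joining reductions} $J(e,f)$ and $J(f,e)$. They start
at the targets of $e$ and $f$, respectively, and end in the same element.
Conversions are rewritten, in any context, by the \emph{tiling rules}
\[
  \inv e f\;\tile\;J(e,f)\,\inv{J(f,e)}\quad(e\ne f),
  \qquad\qquad
  \inv e e\;\tile\;\varepsilon .
\]
The tile system is \emph{terminating} if there is no infinite sequence
$c_0\tile c_1\tile\cdots$ of conversions.
\end{definition}

The normal forms of $\tile$ are the valleys, and $c\tile c'$ implies
$\inv c\tile\inv{c'}$. In semigroup theory this process is known as subword
reversing~\cite{dehornoy}. The following is an instance of Newman's random
descent argument~\cite{newman}.

\begin{lemma}\label{lem:descent}
A tile system is terminating if every conversion can be rewritten to a valley.
\end{lemma}

\begin{proof}
We show by induction on $n$ that if $c\tile^n z$ with $z$ a valley, and
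$c\tile c'$, then $c'\tile^{n-1}z$. Since $c$ is not a valley, we have
$c\tile c_1\tile^{n-1}z$. If $c_1$ and $c'$ arise from the same occurrence of a
peak, then they are equal. Otherwise the two occurrences are disjoint, so there
is $c''$ with $c_1\tile c''$ and $c'\tile c''$. By induction $c''\tile^{n-2}z$.
\end{proof}

\begin{example}\label{ex:run}
Add the step $n\to a$ to~\eqref{eq:kleene}. The resulting system is confluent,
and has the steps
\[
  p:a\to b,\qquad q:b\to a,\qquad e:a\to n,\qquad h:n\to a,\qquad e':b\to n' .
\]
Let $J(e,p)$ and $J(e',q)$ be empty, $J(p,e)=qe$ and $J(q,e')=pe'$. This tile
system is not terminating, because
$\inv e\,p\,e'\tile\inv e\,\inv q\,e'\tile\inv e\,p\,e'$.
\end{example}

\subsection{Confluent enumerations}

A confluent program can be built up one step at a time without ever losing
confluence.

\begin{lemma}[Confluent enumeration]\label{lem:enum}
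There is an algorithm that, given any program, lists distinct steps
$e_0,e_1,\dots$ of it such that each set $G_n=\{e_0,\dots,e_{n-1}\}$ is
confluent. If the program is confluent, then all its steps are listed.
\end{lemma}

\begin{proof}
Let $G$ be the set listed so far. The algorithm waits for the first step
$g\notin G$ in the given enumeration of the program. It then searches for a
finite continuation of the list by steps of the program that contains $g$ and
keeps all initial segments confluent. The last condition is decidable. We show
that the search succeeds if the program is confluent.

Group the finitely many end points of steps in $G\cup\{g\}$ according to their
components in the program. For each group choose a common reduct and reductions
to it. Adding their steps gives a finite confluent set $H\supseteq G\cup\{g\}$.
It now suffices to show the following: if $G\subsetneq H$ are finite and
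confluent, then $G\cup\{h\}$ is confluent for some $h\in H\setminus G$.

Adding a step inside a component of $G$ preserves confluence, since roots remain
roots. So does adding a step from a root of one component into another component,
since a root of the latter becomes a root of the union. Suppose that no step of
$H\setminus G$ starts in a root of $G$. Then all $H$-reducts of a root of $G$ lie
in its $G$-component. So roots of different $G$-components have no common
$H$-reduct. As $H$ is confluent, no step of $H$ connects different components of
$G$, and any $h$ will do.
\end{proof}

\begin{definition}[Bridge]
Let $G$ be a finite set of steps. A step $e\notin G$ is \emph{internal} if its
end points lie in the same component of $G$. Otherwise it is a \emph{bridge}.
\end{definition}

\begin{lemma}\label{lem:bridge}
If $e$ is a bridge and $G\cup\{e\}$ is confluent, then the source of $e$ is a
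root of its component in $G$.
\end{lemma}

\begin{proof}
Let $e$ lead from the component $C$ to the component $C'$, and let $u\in C$. In
$G\cup\{e\}$, the element $u$ and the target of $e$ have a common reduct. It lies
in $C'$, so the reduction from $u$ passes through $e$.
\end{proof}

In the absence of cycles this already gives an effective version of the two-label
theorem of~\cite{eko}.

\begin{proposition}\label{prop:acyclic}
Every acyclic confluent program has a computable decreasing labeling over
$\{0,1\}$.
\end{proposition}

\begin{proof}
Give $e_n$ the label $0$ if it is a bridge for $G_n$, and $1$ otherwise. By
acyclicity each component of $G_n$ has exactly one root, and no step of $G_n$
starts there. So by Lemma~\ref{lem:bridge} no element is the source of two
bridges, and by induction on $n$ every element reaches its root in $G_n$ through
bridges alone. Hence a peak of two distinct steps contains a label $1$ and can be
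joined by steps with label $0$.
\end{proof}

\subsection{Lines and exits}\label{sec:lines}

\begin{definition}[Line]
A \emph{line} in an ARS consists of distinct elements $n_i$, $i\in\mathbb Z$,
with steps $r_i:n_i\to n_{i+1}$ and $l_i:n_{i+1}\to n_i$, subject to the
following conditions. Each $n_i$ is the source of at most one further step, its
\emph{launch}. A launch starts an \emph{excursion} through elements off the line,
each with at most one outgoing step. The excursion either \emph{returns} to $n_i$
or never meets the line again. In the second case the launch is an \emph{exit}.
\end{definition}

\begin{lemma}[Labels point to the exit]\label{lem:point}
Consider a decreasing labeling, and a line whose only exit is at $n_k$. For all
$i<k$, every label of $l_i$ is strictly above some label of $r_i$.
\end{lemma}

\begin{proof}
First assume that $<$ is total and that every step $e$ has a single label
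$\lambda(e)$. We prove $\lambda(r_i)<\lambda(l_i)$ by induction on $k-i$.

Let $U$ consist of the elements $n_j$ with $j\le i$ and their excursions. If
$i+1=k$, let $e$ be the exit and $V$ the set of elements of its excursion. If
$i+1<k$, let $e=r_{i+1}$, and let $V$ consist of the elements $n_j$ with
$j\ge i+2$ and their excursions. Different excursions are disjoint, as they are
deterministic and only one fails to return. So among the reducts of the line:
\begin{itemize}
\item the only step into $U$ is $l_i$, and the only step out of $U$ is $r_i$;
\item the only step into $V$ is $e$, and the only step out of $V$ is $l_{i+1}$
  if $i+1<k$, while there is none if $i+1=k$.
\end{itemize}
Put $\alpha=\lambda(e)$ and $\beta=\lambda(l_i)$, and suppose that
$\lambda(r_i)\ge\beta$. The peak $\inv e\,l_i$ is joined by a valley from $V$ to
$U$ that has five consecutive parts:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
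\item steps with labels below $\alpha$;
\item at most one forward step with label $\beta$;
\item steps with labels below $\max(\alpha,\beta)$;
\item at most one backward step with label $\alpha$;
\item steps with labels below $\beta$.
\end{enumerate}
Let $x$ be the letter at which the valley first leaves $V$, and $y$ the later
letter at which it first enters $U$. Then $x$ is $\inv e$ or $l_{i+1}$. By the
induction hypothesis its label is at least $\alpha$, and exceeds $\alpha$ if $x$
is a forward step. The letter $y$ is $l_i$ or $\inv{r_i}$, so its label is at
least $\beta$. Hence $x$ is not in part (i) and $y$ is not in part (v). Since $x$
precedes $y$, the letter $x$ is in (ii) or (iii), and either case gives
$\beta>\alpha$. Likewise $y$ is in (iii) or (iv), and either case gives
$\alpha\ge\beta$. This is a contradiction.

In the general case, suppose that $\beta$ is a label of $l_i$ with no label of
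$r_i$ below it. Extend $<$ to a well-order $\prec$ in which the predecessors of
$\beta$ are exactly its $<$-predecessors. Keep only the $\prec$-least label
$\lambda(e)$ of each step $e$. This labeling is decreasing over $\prec$, because
the shape of the joining reductions in Definition~\ref{def:dd} is preserved when
their labels are lowered. But $\lambda(l_i)\preceq\beta\preceq\lambda(r_i)$,
which contradicts the first part.
\end{proof}

\section{Effective completeness of tiling}\label{sec:tiling}

\paragraph{Outline of the construction.}
We add the steps of a program in the order given by Lemma~\ref{lem:enum}. For
each new step we choose the diagrams of the new peaks, and we never revise an
earlier choice. The hard case is a bridge $e$ whose source $v$ already has
outgoing steps. Their targets must be led back to $v$ and then across $e$, and
Example~\ref{ex:run} shows that a shortest way back can make tiling loop. We
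therefore take a detour through a distinguished root, the \emph{anchor}, which no
earlier joining reduction leaves. A step that leaves the anchor is then used up
whenever it meets the detour, and this bounds the number of rounds.

\subsection{Anchors}

\begin{definition}[Anchored tile system]
Let $G$ be a finite confluent set of steps. An \emph{anchored} tile system on $G$
is a tile system together with a root of each component, called its
\emph{anchor}, such that:
\begin{enumerate}[label=(A\arabic*),itemsep=0pt]
\item\label{a:term} the tile system is terminating;
\item\label{a:anchor} no joining reduction contains a step whose source is an
  anchor.
\end{enumerate}
\end{definition}

For $G=\emptyset$, every element is its own anchor. In the next two subsections
we are given an anchored tile system on $G$ and a step $e:v\to w$ outside $G$
such that $G\cup\{e\}$ is confluent. We write $C$ for the component of $v$ in $G$
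and $d$ for its anchor. For a step $f$ with target in $C$, let $P_f$ be a
shortest reduction in $G$ from this target to $d$. It contains no step with
source $d$. We call the tiling rules of $G$ \emph{old}.

\subsection{Adding an internal step}

Suppose that $w\in C$. We keep all anchors. For every $f\in G$ with source $v$ we
put
\[
  J(e,f)=P_e,\qquad J(f,e)=P_f .
\]

\begin{lemma}\label{lem:internal}
This is an anchored tile system on $G\cup\{e\}$.
\end{lemma}

\begin{proof}
The anchors are still roots, and~\ref{a:anchor} is clear. No rule creates a
letter $e$ or $\inv e$, and every new rule removes one. So an infinite rewrite
sequence would eventually use only old rules. These act within the finitely many
factors delimited by the remaining letters $e$ and $\inv e$. Those factors are
conversions in $G$, contradicting~\ref{a:term} for $G$.
\end{proof}

\subsection{Adding a bridge}

Suppose that $w$ lies in a component $C'\ne C$. By Lemma~\ref{lem:bridge}, $v$ is
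a root of $C$. Let $D$ be a shortest reduction in $G$ from $d$ to $v$. For every
$f\in G$ with source $v$ we put
\[
  J(e,f)=\varepsilon,\qquad J(f,e)=P_f\,D\,e .
\]
The anchor of $C'$ becomes the anchor of $C\cup C'$, and $d$ ceases to be an
anchor. The new tiling rules are
\begin{equation}\label{eq:bridge}
  \inv e f\tile\inv{De}\;\inv{P_f},\qquad
  \inv f e\tile P_f\,D\,e,\qquad
  \inv e e\tile\varepsilon .
\end{equation}

\begin{lemma}[Crossing the bridge]\label{lem:cross}
Let $c$ be a conversion in $G$ that starts in $v$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item There is a reduction $\tau$ in $G$ with $\inv e\,c\tile^*\inv e\,\inv\tau$.
\item If $c$ also ends in $v$, then $\inv e\,c\,e\tile^*\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a conversion $u$ in $G$, let $\dep u$ be the number of occurrences in $u$ of
letters $g$ or $\inv g$ such that $g$ has source $d$. By~\ref{a:anchor} for $G$,
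the right-hand side $u$ of an old rule has $\dep u=0$. In particular, old rules
do not increase $\dep{\cdot}$.

We consider conversions of the form $\inv{E_1}\,u\,E_2$, where $u$ is a
conversion in $G$ and $E_1\in\{e,De\}$. In case (a), $E_2$ is absent. In case
(b), $E_2\in\{e,De\}$. The \emph{weight} of such a decomposition is
\[
  2\dep u+(\text{the number of indices $j$ with $E_j=e$}).
\]
We start with $u=c$ and $E_1=e$, and with $E_2=e$ in case (b). By~\ref{a:term} we
can rewrite $u$ to a valley $\sigma\inv\tau$ using old rules, and this does not
increase the weight. Suppose that $\sigma=f\sigma'$ is not empty. Then one
further tiling step lowers the weight.

\emph{Case 1: $E_1=e$.} By~\eqref{eq:bridge},
\[
  \inv e\,f\sigma'\inv\tau\;\tile\;\inv{De}\;\bigl(\inv{P_f}\,\sigma'\inv\tau\bigr).
\]
We take $De$ as the new $E_1$ and the bracket as the new $u$. Recall that
$\dep{P_f}=0$. If $v\ne d$, then $De\ne e$ and $\dep u$ is unchanged, so the
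weight drops by one. If $v=d$, then $De=e$ and $f$ has source $d$, so the weight
drops by two.

\emph{Case 2: $E_1\ne e$.} Then $D=gD'$, where $g$ has source $d$, and
$\dep{D'}=0$ because $D$ is shortest. The step $f$ has source $d$ as well. An old
rule gives $\inv g f\tile u_0$ with $\dep{u_0}=0$. Hence
\[
  \inv{De}\,f\sigma'\inv\tau\;\tile\;\inv e\;\bigl(\inv{D'}\,u_0\,\sigma'\inv\tau\bigr).
\]
We take $e$ as the new $E_1$ and the bracket as the new $u$. Now $\dep u$ has
dropped by one, so the weight drops by $2-1=1$.

Symmetrically, the weight can be lowered if $E_2$ is present and $\tau$ is not
empty. We repeat this procedure until neither move applies. In case (a) we
arrive at $\inv{E_1}\,\inv\tau$, which has the required form. In case (b) we
arrive at $\inv{E_1}E_2$. Then $E_1$ and $E_2$ start in the same element, so
$E_1=E_2$, and $\inv{E_1}E_1\tile^*\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:addbridge}
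The construction gives an anchored tile system on $G\cup\{e\}$.
\end{lemma}

\begin{proof}
Every element of $C$ reaches $v$, hence $w$, hence the anchor of $C'$. So this
anchor is a root of $C\cup C'$. All steps of the new joining reductions have
their source in $C$, which now contains no anchor. This proves~\ref{a:anchor}.

By Lemma~\ref{lem:descent}, it remains to rewrite an arbitrary conversion in
$C\cup C'$ to a valley. The letters $e$ and $\inv e$ alternate in it, because $e$
is the only step between $C$ and $C'$. Using Lemma~\ref{lem:cross}(b), we delete
factors $\inv e\,c\,e$ with $c$ in $G$ as long as there are any. The result has
one of the forms
\[
  c_0,\qquad c_1\,e\,c',\qquad c'\,\inv e\,c_2,\qquad c_1\,e\,c'\,\inv e\,c_2,
\]
where $c_0,c_1,c_2,c'$ are conversions in $G$. Old rules turn $c_0$ and $c'$ into
valleys. Lemma~\ref{lem:cross}(a) turns $\inv e\,c_2$ into a sequence of backward
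steps, and its mirror image turns $c_1e$ into a sequence of forward steps. In
each case we obtain a valley.
\end{proof}

\begin{example}[Example~\ref{ex:run} continued]
Add the steps in the order $p,q,e,h,e'$. The bridges are $p$, $e$ and $e'$, and
the successive anchors are $b$, $n$ and $n'$. The construction gives $J(p,e)=qe$
as before, but $J(q,e')=e\,h\,p\,e'$ now passes through the anchor $n$. The loop
disappears:
\[
  \inv e\,p\,e'\tile\inv e\,\inv q\,e'\tile\inv e\,e\,h\,p\,e'\tile h\,p\,e' .
\]
\end{example}

\begin{theorem}\label{thm:tiling}
Every confluent program has a terminating tile system whose joining reductions
can be computed from the peak and an index of the program.
\end{theorem}

\begin{proof}
Run the algorithm of Lemma~\ref{lem:enum}. For each listed step apply
Lemma~\ref{lem:internal} or Lemma~\ref{lem:addbridge}, always choosing the
shortest reduction with the least code. This computes an increasing sequence of
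tile systems on the sets $G_n$, and we take their union. Every conversion lies in
some $G_n$, and tiling keeps it there. So tiling terminates by~\ref{a:term}.
\end{proof}

If the program is not confluent, the same proof gives a computable terminating
tile system on the set of those steps that are listed.

\subsection{A universal proof order}

\begin{proposition}\label{prop:universal}
There is a decidable proof order $\succ$ over a decidable set of labels such that
every confluent program has a computable $\succ$-decreasing labeling.
\end{proposition}

\begin{proof}
Let $L$ be the decidable set of triples $(i,n,t)$ such that the algorithm of
Lemma~\ref{lem:enum}, run on the program with index $i$, lists its step $e_n$ at
time $t$. If this step is $a\to b$, we regard the triple as a step from $(i,a)$
to $(i,b)$. Then $L$ is the set of steps of the disjoint union of all listed
systems. It carries a computable terminating tile system.

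Let the tiling rules act on \emph{all} words over $L\cup\inv L$. This is still
terminating. Indeed, cut a word into its maximal factors that are conversions.
Each rule application takes place within one factor and preserves its end points.
So the number of factors stays the same, unless a factor becomes empty, in which
case it drops. An infinite rewrite sequence would therefore eventually keep its
factorization, and rewrite one conversion infinitely often.

Let ${\succ}$ be $\tile^+$. This is a proof order. Each word has finitely many
one-step reducts, and these can be computed. By K\"onig's lemma the set of all
its reducts is finite and can be computed too. Thus $\succ$ is decidable.

If program $i$ is confluent, then all its steps are listed, and we label $e_n$ by
$(i,n,t)$. Each local peak is then greater than the valley given by its tiling
rule.
\end{proof}

The set of labels cannot be made finite, even if $\succ$ is allowed to be
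undecidable.

\begin{proposition}\label{prop:finite}
There is a confluent program with a decidable set of steps that has no computable
$\succ$-decreasing labeling for any proof order $\succ$ over finitely many
labels.
\end{proposition}

\begin{proof}
Let $A,B$ be disjoint c.e.\ sets that no decidable set separates. Take steps
$a_x\rightleftarrows b_x$ for all $x$. Add $a_x\to n_{x,t}$ if $x$ enters $A$ at
time $t$, and $b_x\to n_{x,t}$ if $x$ enters $B$ at time $t$. At most one step is
added for each $x$, so the program is confluent.

Suppose that it has a labeling as in the statement. Let $\pi(x)$ be the pair of
labels of $a_x\to b_x$ and $b_x\to a_x$. Since $\pi(A)$ is finite,
$\pi^{-1}(\pi(A))$ is a decidable superset of $A$, and so it meets $B$. Thus
$\pi(x)=\pi(y)$ for some $x\in A$ and $y\in B$. Identify the cycle of $x$ with
that of $y$. This gives a labeling of Kleene's system~\eqref{eq:kleene}. The
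peaks at $a$ have the decreasing valleys of the component of $x$, and the peaks
at $b$ have those of the component of $y$. By Lemma~\ref{lem:sound} the
system~\eqref{eq:kleene} is confluent, which is false.
\end{proof}

\section{Effective incompleteness of decreasing diagrams}\label{sec:dd}

We now turn to finite rewrite systems and to arbitrary sets of labels.

\paragraph{Outline of the construction.}
We build a string rewriting system that contains a line for each $x\in\nat$. An
algorithm guesses on which half of this line the exit should be, and it may
change its mind. Each guess creates an excursion that returns as soon as a later
guess is made. So the line has an exit exactly when there is a final guess. By
Lemma~\ref{lem:point}, the labels of the two middle steps must then reveal that
guess. Different guessing algorithms give the different lower bounds.

\subsection{The string rewriting systems}

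A \emph{guessing procedure} is a total computable function
$\gamma:\nat\times\nat\to\{+,-,\bot\}$. If $\gamma(x,t)=s\ne\bot$, we say that
$\gamma$ \emph{guesses} $s$ for $x$ at time $t$. This guess is \emph{final} if
$\gamma(x,t')=\bot$ for all $t'>t$. We identify the numbers $x$, by a computable
bijection, with the words over $\{\sa,\sbb\}$ that do not end in $\sbb$. Every
word over $\{\sa,\sbb\}$ is then uniquely of the form $x\sbb^t$.

The alphabet of the system $S_\gamma$ consists of a tape alphabet
$\Gamma\supseteq\{\sa,\sbb\}$, a dotted copy $\dot\Gamma$ of it, end markers
$\lend$ and $\rend$, and \emph{states}. The states are the four \emph{line
states} $\sL_\pm,\sR_\pm$ and finitely many \emph{machine states}, which include
$\sP_\pm$ and $\sQ_\pm$. A \emph{block} is a word $uZv$, where $Z$ is a state,
$u\in\{\varepsilon,\lend\}\dot\Gamma^*$ and $v\in\Gamma^*\{\varepsilon,\rend\}$.
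It is a \emph{line block} or a \emph{machine block} according to its state.

For $s\in\{+,-\}$, $c\in\{\sa,\sbb\}$ and $z\in\{\dot\sa,\lend\}$, the system has
the \emph{symmetric rules}
\begin{gather*}
  \sR_s\,c\rightleftarrows\dot c\,\sR_s,\qquad
  \sR_s\rend\rightleftarrows\dot\sbb\,\sL_s\rend,\qquad
  \dot c\,\sL_s\rightleftarrows\sL_s\,c,\qquad
  \lend\sL_s\rightleftarrows\lend\sR_s,\\
  z\,\sL_-\rend\rightleftarrows z\,\sL_+\rend ,
\end{gather*}
the \emph{launch rules} $\lend\sR_s\to\lend\sP_s$, and the \emph{return rules}
$\lend\sQ_s\to\lend\sR_s$.

The remaining rules encode a deterministic Turing machine that behaves as
follows when started on $\lend\sP_s\,x\sbb^t\rend$. It first tests whether
$\gamma(x,t)=s$. If so, it searches for $t'>t$ with $\gamma(x,t')\ne\bot$. If the
test fails or the search succeeds, it restores its input and stops in
$\lend\sQ_s\,x\sbb^t\rend$. Otherwise it runs forever without entering $\sQ_\pm$.

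We use the standard encoding of Turing machines by string rules~\cite{bo}, with
dotted letters to the left of the head. The rules have forms such as
$Zc\to\dot c'Z'$ and $\dot c_0Zc\to Z'c_0c'$; further rules detect $\lend$ and
insert or delete a blank next to $\rend$. We need two properties of this
encoding. Both sides of each machine rule are machine blocks containing the same
end markers. And at most one rule, counting the return rules, applies to any
machine block.

\subsection{Properties of the systems}

Each occurrence of a state in a string lies in a unique maximal factor that is a
block, and these factors are disjoint. Every rule application takes place within
one of them and leaves the rest of this decomposition unchanged. So the blocks of
a string are rewritten independently of each other.

Call a line block \emph{proper} if it has the form $\lend\dot uZv\rend$ with
$u,v\in\{\sa,\sbb\}^*$. Exactly two symmetric steps start in such a block. Read
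from left to right, the first four symmetric rules sweep the state back and forth
and append one $\sbb$ in each round. The fifth rule changes the sign at the point
where no $\sbb$ can be removed. Hence, for each $x$, the proper blocks with
$uv\in x\sbb^*$ form a two-way infinite path
\[
  \cdots\rightleftarrows\lend\sR_-x\rend\rightleftarrows\cdots\rightleftarrows
  \lend\dot x\sL_-\rend\rightleftarrows\lend\dot x\sL_+\rend
  \rightleftarrows\cdots\rightleftarrows\lend\sR_+x\rend\rightleftarrows\cdots .
\]
This is a line, which we call \emph{line $x$}. Its launches are at the blocks
$\lend\sR_s\,x\sbb^t\rend$. Such a launch is an exit if and only if $\gamma$ makes
the final guess $s$ for $x$ at time $t$. In particular, each line has at most one
exit. We write $m^s_x$ for the middle step
$\lend\dot x\sL_{-s}\rend\to\lend\dot x\sL_s\rend$.

\begin{lemma}\label{lem:reveal}
Consider any decreasing labeling of $S_\gamma$. If $\gamma$ makes the final guess
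$s$ for $x$, then every label of $m^{-s}_x$ is strictly above some label of
$m^s_x$.
\end{lemma}

\begin{proof}
Number the line so that the half with sign $s$ has the larger indices, and apply
Lemma~\ref{lem:point}.
\end{proof}

Confluence must hold on all strings, including those that are not meaningful
configurations. We partition all blocks into \emph{cells} of three kinds:
\begin{enumerate}[label=(C\arabic*),itemsep=0pt]
\item a line $x$ together with its returning excursions;
\item\label{c:improper} a class of improper line blocks under the symmetric rules;
\item a single machine block that lies on no returning excursion.
\end{enumerate}

\begin{lemma}\label{lem:cells}
Every cell is strongly connected, and at most one step leaves it. The system
$S_\gamma$ is confluent.
\end{lemma}

\begin{proof}
Strong connectedness is clear. A cell of the first kind can be left only by an
exit, and a machine block has at most one outgoing step.

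A cell of kind~\ref{c:improper} can be left only by a launch. Consider the
maximal stretch of letters $\sa,\sbb$, dotted or not, around the state. The
symmetric rules do not change whether it is preceded by $\lend$, or whether it is
followed by $\rend$. In an improper block one of the two fails. If it is not
preceded by $\lend$, no launch is possible. If it is not followed by $\rend$, the
second and fifth symmetric rules never apply. Then the sign and the underlying
letters are constant on the cell, so at most one of its blocks begins with
$\lend\sR_\pm$.

It follows that all reductions from a given block run through one fixed sequence
of cells. Of any two reducts of the block, one therefore reduces to the other.
Since the blocks of a string are rewritten independently, $S_\gamma$ is
confluent.
\end{proof}

\subsection{A system without an enumerable labeling}

Identify $1$ with $+$ and $0$ with $-$. Let $\delta_t(x)$ be the result of running
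the $x$-th oracle machine on $x$ for $t$ steps, using as oracle the part of
$\halt$ enumerated by time $t$, provided that this gives a result in $\{0,1\}$.
Consider the procedure that guesses $\delta_t(x)$ for $x$ at time $t$ whenever
this value exists and is not the most recent guess for $x$. If $\delta(x)$ is
defined, then $\delta_t(x)=\delta(x)$ for all large $t$. So there is then a final
guess for $x$, and it is $\delta(x)$. Let $S$ be the system of this procedure.

\begin{proposition}\label{prop:lower}
The system $S$ has no enumerable decreasing labeling. If $S$ has a decreasing
labeling computable from $X$, then $X$ has PA degree relative to $\halt$.
\end{proposition}

\begin{proof}
Suppose that there is an enumerable decreasing labeling. Given $x$, search for a
label $\alpha_0$ of $m^+_x$, then for a label $\alpha_1<\alpha_0$ of $m^-_x$, then
for a label $\alpha_2<\alpha_1$ of $m^+_x$, and so on. The first search succeeds,
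and by well-foundedness some later search does not. The oracle $\halt$ decides
whether a search succeeds. So it computes the sign $g(x)$ such that the last
successful search was for a label of $m^{g(x)}_x$.

If $\delta(x)=s$, then by Lemma~\ref{lem:reveal} every successful search for a
label of $m^{-s}_x$ is followed by another successful search. Hence $g(x)=s$. So
$\halt$ computes a total $\{0,1\}$-valued extension of $\delta$, which is
impossible.

For a labeling computable from $X$, let $g(x)=1$ if the label of $m^+_x$ is below
that of $m^-_x$, and $g(x)=0$ otherwise. Then $X$ computes $g$, and $g$ extends
$\delta$ by Lemma~\ref{lem:reveal}.
\end{proof}

\subsection{The matching upper bound}

The proof of the two-label theorem in~\cite{eko} starts from a cofinal reduction.
We use compactness instead, which gives the exact oracle.

\begin{proposition}\label{prop:upper}
If $X$ has PA degree relative to $\halt$, then every confluent program has a
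decreasing labeling over $\{0,1\}$ that is computable from $X$.
\end{proposition}

\begin{proof}
The oracle $\halt$ decides the steps, reachability and convertibility of the
program. For each component $C$, named by its least element, it computes finite
subsystems $H_0\subseteq H_1\subseteq\cdots$ of $C$ with the following
properties. Every element of $C$ occurs in some $H_n$. Each $H_n$ is connected
and has a root. And each $H_n$ is \emph{tight}: if an element of $H_n$ is
reachable \emph{in the program} from a root of $H_n$, then it is itself a root of
$H_n$.

To obtain $H_n$, add to $H_{n-1}$ the least element of $C$ that it lacks, if any;
here $H_{-1}$ is empty. Find a common reduct $d$ of all these elements, and add
reductions from them to $d$. Then, for each element $b$ obtained so far that is
reachable from $d$ in the program, add a reduction from $d$ to $b$. Every element
on such a reduction reaches $b$, and hence $d$. So $d$ is a root of $H_n$. All
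elements of $H_n$ that are reachable from $d$ in the program are reachable from
$d$ in $H_n$, which gives tightness.

Let $\mathcal F$ be the class of all sets $F$ of steps of the program such that:
\begin{enumerate}[label=(F\arabic*),itemsep=0pt]
\item\label{f:det} no two steps of $F$ have the same source;
\item\label{f:join} for all $C$ and $n$, any two elements of $H_n$ have a common
  reduct by steps of $F$ that lie in $H_n$.
\end{enumerate}
This is a $\Pi^0_1(\halt)$ class. By compactness, it is non-empty once we prove
the following claim for each component.

\emph{Claim.} For every root $z$ of $H_N$ there is a set $F$ of steps of $H_N$
that satisfies~\ref{f:det}, satisfies~\ref{f:join} for $H_0,\dots,H_N$, and has no
step with source $z$.

We use induction on $N$. For $N=0$, take for each element other than $z$ the
first step of a shortest reduction in $H_0$ to $z$. For $N>0$, take a shortest
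reduction in $H_N$ from a root of $H_{N-1}$ to $z$, and let $z'$ be its last
element in $H_{N-1}$. By tightness, $z'$ is a root of $H_{N-1}$. Let $F'$ be the
set given by the induction hypothesis for $z'$. Every element of $H_{N-1}$ reaches
$z'$ by steps of $F'$. Add to $F'$ the part of the reduction from $z'$ to $z$. For
each element of $H_N$ that is neither in $H_{N-1}$ nor on this part, add the first
step of a shortest reduction in $H_N$ to $z$. Now every element of $H_N$ reaches
$z$, each has at most one outgoing step, and $z$ has none. This proves the claim.

By Theorem~\ref{thm:pa}, $X$ computes some $F\in\mathcal F$. Label the steps of
$F$ by $0$ and all other steps by $1$. A peak of two distinct steps contains a
label $1$ by~\ref{f:det}, and is joined by steps with label $0$ by~\ref{f:join}.
\end{proof}

\subsection{Separating the levels}

A \emph{computable well-order} $W$ is a decidable set of numbers with a decidable
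well-ordering. We write $W+1$ for $W$ with a new greatest element $\top$. Fix a
non-empty computable well-order $W$ and call its least element $0$.

Let $U_x$ be the $x$-th c.e.\ subset of $\nat\times\{+,-\}\times\nat$. We define a
guessing procedure in which every guess carries a \emph{tag} from $W$. On input
$x$, it first searches for $\alpha\in W$ with $(x,-,\alpha)\in U_x$. If it finds
one, it guesses $+$ with tag $\alpha$. After guessing $s$ with tag $\alpha$, it
searches for $\alpha'<\alpha$ in $W$ with $(x,s,\alpha')\in U_x$. If it finds one,
it guesses $-s$ with tag $\alpha'$. The tags descend, so there are only finitely
many guesses for each $x$. Let $S_W$ be the system of this procedure.

\begin{lemma}\label{lem:notW}
The system $S_W$ has no enumerable decreasing labeling over $W$.
\end{lemma}

\begin{proof}
Given such a labeling, choose $x$ with
$U_x=\{(y,s,\alpha)\mid\alpha\text{ is a label of }m^s_y\}$. Since $m^-_x$ has a
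label, some guess is made for $x$. Let $s$ be the final guess and $\alpha$ its
tag. By construction, $\alpha$ is a label of $m^{-s}_x$. By
Lemma~\ref{lem:reveal}, the step $m^s_x$ has a label $\alpha'<\alpha$. So the
procedure makes a further guess, a contradiction.
\end{proof}

\begin{lemma}\label{lem:Wplus}
The system $S_W$ has an enumerable decreasing labeling over $W+1$.
\end{lemma}

\begin{proof}
We first label the steps between blocks. Every step from a machine block gets the
label $0$, and every step from a line block gets the label $\top$. Some steps get
further labels:
\begin{itemize}
\item Whenever $s$ is guessed for $x$ at time $t$ with tag $\alpha$, the label
  $\alpha$ is given to the launch at $\lend\sR_s\,x\sbb^t\rend$ and to all steps of
  line $x$ that point towards this block.
\item In a cell of kind~\ref{c:improper} that has a launch, the label $0$ is given
  to the launch. For each other block of the cell, it is given to the first step
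  of the least shortest path within the cell to the source of the launch.
\end{itemize}
This labeling is enumerable. A peak whose two steps coincide is joined by empty
reductions. Any other peak starts in a line block $u$.

Suppose that no step leaves the cell of $u$. Then the cell is a line without
guesses or an improper class without a launch, so both labels of the peak are
$\top$. Each of the two targets returns to $u$, either by one step with label
$\top$ or by steps with label $0$. This is a decreasing diagram.

Suppose that some step leaves the cell. Let $\alpha$ be the tag of the final guess
if the cell is a line, and let $\alpha=0$ otherwise. Each line block of the cell
has exactly one outgoing step with label $\alpha$, and all other labels on its
outgoing steps exceed $\alpha$. So one label of the peak exceeds $\alpha$. Both
targets reach the target of the leaving step by steps with labels $\alpha$ or $0$.
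This is again a decreasing diagram.

Finally, a step between strings inherits the labels of the step in the block that
it rewrites. Peaks within one block are joined as above. Two steps in different
blocks are joined by performing each after the other, with unchanged labels.
\end{proof}

\section{Results}\label{sec:results}

Our first theorem answers the question of the introduction positively.

\begin{theorem}[Main theorem]\label{thm:main}
There is a decidable proof order $\succ$ such that the following are equivalent
for every program:
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item it is confluent;
\item it has a computable terminating tile system;
\item it has a computable $\succ$-decreasing labeling.
\end{enumerate}
Algorithms for the tile system and the labeling can be computed from an index of
the program. No proof order over finitely many labels makes (1) and (3)
equivalent.
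\end{theorem}

\begin{proof}
Theorem~\ref{thm:tiling} and Proposition~\ref{prop:universal} show that (1)
implies (2) and (3), and both constructions are uniform in the index. A
terminating tile system turns every conversion into a valley, so (2) implies (1).
By Lemma~\ref{lem:sound}, (3) implies (1). The last statement is
Proposition~\ref{prop:finite}.
\end{proof}

\begin{remark}
The theorem does not give a decision procedure; confluence of finite term
rewriting systems is $\Pi^0_2$-complete~\cite{egsz}. It divides the work in the
way that decreasing diagrams do. Well-foundedness of $\succ$ is proved once, for
all programs. For a particular program, it remains to show that each step
receives a label and that each local peak has a smaller valley.
\end{remark}

For decreasing diagrams the answer is negative, and the extent of the failure can
be stated exactly.

\begin{theorem}\label{thm:incomplete}
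There is a finite confluent string rewriting system $S$ that has no enumerable
decreasing labeling. Moreover, the following are equivalent for every oracle $X$:
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item every confluent program has a decreasing labeling over $\{0,1\}$ computable
  from $X$;
\item $S$ has a decreasing labeling, over some order, computable from $X$;
\item $X$ has PA degree relative to $\halt$.
\end{enumerate}
\end{theorem}

\begin{proof}
The system $S$ is confluent by Lemma~\ref{lem:cells}, so (1) implies (2).
Proposition~\ref{prop:lower} gives the first statement and shows that (2) implies
(3). By Proposition~\ref{prop:upper}, (3) implies (1).
\end{proof}

Reading letters as unary function symbols turns $S$ into a finite linear term
rewriting system. So no computable way of labeling the steps of such systems can
make decreasing diagrams complete. By Proposition~\ref{prop:acyclic}, every
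counterexample has to contain cycles.

\begin{theorem}\label{thm:hierarchy}
For every non-empty computable well-order $W$ there is a finite confluent string
rewriting system that has an enumerable decreasing labeling over $W+1$ but none
over $W$.
\end{theorem}

\begin{proof}
Combine Lemmas~\ref{lem:cells}, \ref{lem:notW} and~\ref{lem:Wplus}.
\end{proof}

\begin{corollary}
Let $\mathrm{EDCR}_n$ be the class of finite string rewriting systems with an
enumerable decreasing labeling over $\{0,\dots,n-1\}$. Let $\mathrm{EDCR}$ be the
class of those with an enumerable decreasing labeling over any order, and
$\mathrm{CR}$ the class of confluent ones. Then
\[
  \mathrm{EDCR}_1\subsetneq\mathrm{EDCR}_2\subsetneq\mathrm{EDCR}_3\subsetneq
  \cdots\subsetneq\mathrm{EDCR}\subsetneq\mathrm{CR}.
\]
\end{corollary}

\begin{proof}
The last inclusion is the soundness of decreasing diagrams~\cite{vo94}. Strictness
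follows from Theorems~\ref{thm:incomplete} and~\ref{thm:hierarchy}.
\end{proof}

\section{Conclusion and future work}\label{sec:conclusion}

Classically, decreasing diagrams prove the confluence of every confluent system,
so nothing is gained by allowing other terminating tilings. For computable
certificates the two methods differ. A decreasing labeling has to predict where a
cycle will be left, and no algorithm can do that in general. Anchored diagrams
need no such prediction, and they give every confluent program a computable local
certificate.

Several questions remain.
\begin{enumerate}
\item The labels of our universal proof order contain an index of the program. Is
  there a syntactic family of proof orders, suited to automation, that captures
  the detours through anchors?
\item The labelings of Lemma~\ref{lem:Wplus} give some steps several labels. Is the
  hierarchy for finite rewrite systems also strict for computable labelings, with
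  one label per step?
\item How long are the valleys produced by anchored tiling, compared with the
  shortest valleys?
\item For the systems over the real numbers that motivate~\cite{eivr}, the natural
  counterpart of a computable certificate is a Borel one. Which confluent Borel
  systems have a terminating Borel tile system?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{bd} L.~Bachmair and N.~Dershowitz.
Equational inference, canonical proofs, and proof orderings.
\emph{Journal of the ACM} 41(2), 1994.

\bibitem{bk} J.~A. Bergstra and J.~W. Klop.
Church--Rosser strategies in the lambda calculus.
\emph{Theoretical Computer Science} 9, 1979.

\bibitem{bkvo} M.~Bezem, J.~W. Klop and V.~van Oostrom.
Diagram techniques for confluence.
\emph{Information and Computation} 141, 172--204, 1998.

\bibitem{bo} R.~V. Book and F.~Otto.
\emph{String-Rewriting Systems}. Springer, 1993.

\bibitem{dehornoy} P.~Dehornoy.
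The subword reversing method.
\emph{International Journal of Algebra and Computation} 21, 2011.

\bibitem{dh} R.~G. Downey and D.~R. Hirschfeldt.
\emph{Algorithmic Randomness and Complexity}. Springer, 2010.

\bibitem{egsz} J.~Endrullis, H.~Geuvers, J.~G. Simonsen and H.~Zantema.
Levels of undecidability in rewriting.
\emph{Information and Computation} 209(2), 2011.

\bibitem{eivr} J.~Endrullis, I.~Ivanov and F.~van Raamsdonk.
Decreasing diagrams are complete for confluence.
arXiv:2610.06368, 2026.

\bibitem{eko} J.~Endrullis, J.~W. Klop and R.~Overbeek.
Decreasing diagrams for confluence and commutation.
\emph{Logical Methods in Computer Science} 16(1), 23:1--23:25, 2020.

\bibitem{fvo} B.~Felgenhauer and V.~van Oostrom.
Proof orders for decreasing diagrams.
In \emph{Proc.\ RTA 2013}, LIPIcs 21, 2013.

\bibitem{ivanov} I.~Ivanov.
Completeness of the decreasing diagrams method for proving confluence of
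rewriting systems of the least uncountable cardinality.
In \emph{Proc.\ FSCD 2025}, LIPIcs 337, article 25, 2025.

\bibitem{js} C.~G. Jockusch and R.~I. Soare.
$\Pi^0_1$ classes and degrees of theories.
\emph{Transactions of the AMS} 173, 1972.

\bibitem{jvo} J.-P. Jouannaud and V.~van Oostrom.
Diagrammatic confluence and completion.
In \emph{Proc.\ ICALP 2009}, Springer, 2009.

\bibitem{kvodv} J.~W. Klop, V.~van Oostrom and R.~de Vrijer.
A geometric proof of confluence by decreasing diagrams.
\emph{Journal of Logic and Computation} 10(3), 2000.

\bibitem{newman} M.~H.~A. Newman.
On theories with a combinatorial definition of ``equivalence''.
\emph{Annals of Mathematics} 43(2), 1942.

\bibitem{vo94} V.~van Oostrom.
Confluence by decreasing diagrams.
\emph{Theoretical Computer Science} 126(2), 1994.

\bibitem{simonsen} J.~G. Simonsen.
A confluent rewriting system having no computable, one-step, normalizing strategy.
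\emph{ACM Transactions on Computational Logic} 16(2), article 10, 2015.

\bibitem{zantema} H.~Zantema.
Termination of term rewriting: interpretation and type elimination.
\emph{Journal of Symbolic Computation} 17(1), 1994.

\end{thebibliography}
\end{document}
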